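\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\prob}{{\rm Prob}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\barN}{\overline{N}}
\newcommand{\barx}{\overline{x}}
\newcommand{\dist}{\Delta_{\rm stat}}
\newcommand{\one}{{\rm ONE}}
\newcommand{\ind}{{\rm IND}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\nolinebreak\hfill\rule[-1.5pt]{5pt}{10.5pt}\medskip}
\newcommand{\myrule}{\noindent\rule{5cm}{0.5pt}}

\title{A simple analysis of Zimand's extractors via conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Zimand obtained two very simple extractors from the Blum-Micali-Yao generator. The known proofs that they work rest on direct product theorems from hardness amplification. We give a short proof that uses only textbook properties of entropy. The extractors read several random windows of the source, and after conditioning on some other random windows these behave as if they came from independent sources. The proof covers both of Zimand's theorems, for all his parameters, and gives a longer output. From $\barN$ bits with min-entropy $\lambda\barN$, for any constant $\lambda>0$, and with a seed of length $O(\log^2\barN)$, both extractors produce $\approx\barN^{1/2}$ bits. The original bound was $\approx\barN^{\lambda/3}$, and De and Trevisan had raised it to $\approx\barN^{1/3}$.

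\section{Introduction}

An extractor uses a short random seed to turn a weakly-random string into an almost uniform one. Trevisan~\cite{tre} discovered that the Nisan-Wigderson construction of pseudo-random generators yields extractors, and Zimand~\cite{zim} showed that the Blum-Micali-Yao construction does too. Zimand's two extractors take a few lines to describe, but their analysis is long. The purpose of this paper is to give a short one.

Both extractors view a string of length $\barN=nN$, where $N=2^n$, as a table $X$ with $N$ entries of $n$ bits. The seed consists of $\ell=O(n)$ positions $x_1,\ldots,x_\ell$ and a string $r$ of $\ell n$ bits. In the \emph{bitwise locally computable} extractor, the $i$-th output bit is the inner product modulo 2 of $r$ with $(X(x_1+i),\ldots,X(x_\ell+i))$. The other extractor first converts $X$ into a circular permutation $R$, and then uses $(R^i(x_1),\ldots,R^i(x_\ell))$ instead. The main results of~\cite{zim}, Theorems 7.6 and 6.2 respectively, say that each function extracts about $\barN^{\lambda/3}$ bits, with polynomially small error, from every source of min-entropy $\lambda\barN$.

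The closest later work is by De and Trevisan~\cite{dt}. They showed that Zimand's construction can be analyzed from the direct product theorem for general functions alone. With the direct product theorem of Impagliazzo, Jaiswal, Kabanets and Wigderson~\cite{ijkw} they obtained $\tilde\Omega_\lambda(\barN^{1/3})$ output bits.

We prove both of Zimand's theorems without hardness amplification, list decoding, or a reconstruction procedure. The analysis of the locally computable extractor rests on two short lemmas. The permutation extractor needs no analysis of its own, because a change of variables turns it into the locally computable one. For constant $\lambda$ and constant error, the output length becomes $\Omega(\sqrt{\barN}/\log^2\barN)$.

The tools are known. That conditioning on a few random samples makes further samples nearly independent is the \emph{pinning lemma}, or \emph{correlation rounding}, of Montanari~\cite{mon} and Raghavendra and Tan~\cite{rt}. Our Lemma~\ref{l:pin} is essentially the version used for finite de Finetti theorems by Brand\~ao and Harrow~\cite{bh} and by Berta, Gavalakis and Kontoyiannis~\cite{bgk}. Lemma~\ref{l:ind} uses the collision computation behind inner-product extraction and leftover hashing~\cite{cg,ill}. Its pattern (shift independent copies at random, then hash column by column) also occurs in the generator of Haitner, Reingold and Vadhan~\cite{hrv}. We prove both lemmas in full. What is new, to our knowledge, is the use of pinning in place of the direct product theorem, and the resulting output length.

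\section{Definitions}

Notation: $\odot$ is concatenation, $r\cdot a$ is the inner product modulo 2, $U_d$ is the uniform distribution on $\zo^d$, and $\log$ is in base 2. The statistical distance is $\dist(A,B)=\max_S|\prob(A\in S)-\prob(B\in S)|$. It is convex, and it does not increase when the same randomized procedure is applied to both arguments. A random variable has min-entropy at least $k$ if it takes no value with probability greater than $2^{-k}$.

\begin{definition}
\emph{(Extractor)} A function $E\colon\zo^{\barN}\times\zo^d\to\zo^m$ is a $(k,\epsilon)$-extractor if $\dist(E(X,Y),U_m)\le\epsilon$ whenever $X$ has min-entropy at least $k$ and $Y$ is uniform and independent of $X$. It is strong if even $\dist(Y\odot E(X,Y),U_{d+m})\le\epsilon$.
\end{definition}

We write $H$ for Shannon entropy, which is never smaller than min-entropy. We use the chain rule, the fact that conditioning does not increase entropy, and two textbook inequalities (see~\cite{ct}).
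\begin{itemize}
\item \emph{Fano's inequality.} If $A$ and $A'$ take values in $\zo^n$, then $H(A\mid A')\le 1+n\,\prob(A\ne A')$.
\item \emph{Pinsker's inequality.} The statistical distance between the distribution of $(Z_1,\ldots,Z_\ell)$ and the product of its marginals is at most $\sqrt{D/2}$, where $D=\sum_j H(Z_j)-H(Z_1,\ldots,Z_\ell)$ is their relative entropy.
\end{itemize}

Throughout, $n,m,\ell$ are positive integers, $N=2^n\ge m$, and $\barN=nN$. A \emph{table} is a string of length $\barN$, viewed as a function $X\colon\ZN\to\zo^n$.

\begin{definition}
\emph{(Windows)} The window of $X$ at position $x\in\ZN$ is $(x,X(x),X(x+1),\ldots,X(x+m-1))$. It is a string of $(m+1)n\le 2mn$ bits. For a random table $X$ we define two distributions on $\ell$-tuples of windows. In both, the $\ell$ positions are uniform and independent of each other and of the tables.
\begin{itemize}
\item In $\one(X)$, all the windows are read from a single sample of $X$.
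\item In $\ind(X)$, each window is read from its own independent sample of $X$.
\end{itemize}
\end{definition}
Thus $\ind(X)$ is the product of the marginals of $\one(X)$. The following procedure turns windows into bits.

\myrule

Procedure $F$.

Input: $\ell$ windows $(x_j,a_{j,0},\ldots,a_{j,m-1})$, $j=1,\ldots,\ell$.

Let $\barx=x_1\odot\ldots\odot x_\ell$ and pick $r\in\zo^{\ell n}$ uniformly at random.

For $0\le i<m$, let $b_i=r\cdot(a_{1,i}\odot\ldots\odot a_{\ell,i})$.

Output $\barx\odot r\odot b_0\odot\ldots\odot b_{m-1}$.

\myrule

Zimand's locally computable extractor is $E(X,(\barx,r))=b_0\odot\ldots\odot b_{m-1}$, where $a_{j,i}=X(x_j+i)$. So $F(\one(X))$ is a uniform seed followed by the output of $E$. We want to show that it is close to $U=U_{2\ell n+m}$.

\section{Overview and comparison with the reconstruction approach}

The proofs in~\cite{zim} start from a test that distinguishes the output from uniform. The test is converted into a predictor for one bit, and the predictor, by list decoding the Hadamard code, into a circuit that lists candidates for an $\ell$-tuple of entries. This circuit succeeds only rarely, so Yao's amplification is used to obtain one that lists candidates for most single entries. The last circuit, together with some advice, gives a short description of the table, and descriptions are then counted. All this is done once for functions and once for permutations. In~\cite{dt} the amplification is supplied by a general direct product theorem.

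The difficulty that amplification overcomes is that the $\ell$ windows are correlated. By the chain rule, an entry at a random position has much entropy given the entries before it, so a guess for it fails with constant probability. If the windows were independent, the probabilities of guessing correctly would multiply, and the proof would end there (Section~\ref{s:ind}).

We therefore remove the correlation. Suppose, for example, that all the entries of $X$ begin with the same random bit and are otherwise uniform. Then the windows are correlated, but once one of them is revealed the others are almost independent. Something similar happens for every source. As we reveal more and more random windows, the conditional entropy of the next one stays between $0$ and $2mn$, so at some moment it must almost stop decreasing. At that moment fresh windows say almost nothing about each other (Section~\ref{s:pin}). We can afford to reveal about $\lambda N/m$ windows before the source runs short of entropy, and this suffices for $m$ up to about $\sqrt N$. The revealed windows occur only in the analysis, and the extractors are unchanged.

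\section{Analysis of independent windows}
\label{s:ind}

\begin{lemma}
\label{l:ind}
Let $\rho\in(0,1)$ and let $X$ be a random table with $H(X)\ge\rho\barN+N+mn$. Then
\[
\dist(F(\ind(X)),U)\le\frac m2\,(1-\rho)^{\ell/2}.
\]
\end{lemma}
\proof
Run $F$ on $\ind(X)$ and fix $i\in\{0,\ldots,m-1\}$. Let $A_j=a_{j,i}$, and let $C_j=(x_j,a_{j,0},\ldots,a_{j,i-1})$ be the part of the $j$-th window that precedes it. Expand $H(X)$ by the chain rule, bound each of the first $i$ terms by $n$, and in every other term keep only the last $i$ entries in the condition. This gives
\[
H(X)\le in+\sum_{x=0}^{N-1-i}H\big(X(x+i)\mid X(x),\ldots,X(x+i-1)\big)\le mn+N\cdot H(A_j\mid C_j).
\]
Using fresh randomness, draw $A_j'$ from the conditional distribution of $A_j$ given $C_j$. By the hypothesis and Fano's inequality,
\[
\rho n+1\le H(A_j\mid C_j)=H(A_j\mid C_j,A_j')\le H(A_j\mid A_j')\le 1+n\,\prob(A_j\ne A_j').
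\]
Hence $\prob(A_j=A_j')\le 1-\rho$.

Let $A$, $A'$ and $C$ be the concatenations over $j$. The $\ell$ triples $(A_j,A_j',C_j)$ are independent. Therefore $\prob(A=A')\le(1-\rho)^\ell$, and, given $C$, the strings $A$ and $A'$ are independent and identically distributed. The bias $\theta=\ex[(-1)^{r\cdot A}\mid C,r]$ of the bit $b_i=r\cdot A$ thus satisfies
\[
\ex[\theta^2]=\ex\big[(-1)^{r\cdot A+r\cdot A'}\big]=\prob(A=A')\le(1-\rho)^\ell.
\]
So the distance between $(C,r,b_i)$ and $(C,r,U_1)$, which equals $\frac12\ex|\theta|$, is at most $\frac12(1-\rho)^{\ell/2}$. Since $(C,r)$ determines $\barx$ and $b_0,\ldots,b_{i-1}$, the same bound holds for the distance between
\[
(\barx,r,b_0,\ldots,b_i,U_{m-i-1})\quad\mbox{and}\quad(\barx,r,b_0,\ldots,b_{i-1},U_{m-i}).
\]
Summing over $i$ proves the lemma.\qed

\section{Revealed windows, fresh windows}
\label{s:pin}

Let $W_1,W_2,\ldots$ be windows of a single sample of $X$, taken at independent uniform positions.

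\begin{lemma}
\label{l:pin}
\emph{(Pinning)} For every random table $X$ and every integer $s\ge1$ there is $t\in\{0,\ldots,s-1\}$ with the following property. Let $P=(W_1,\ldots,W_t)$, and let $X_p$ be $X$ conditioned on $P=p$. Then
\[
\ex_{p\sim P}\,\dist(\one(X_p),\ind(X_p))\le\ell\sqrt{\frac{mn}{2s}}.
\]
\end{lemma}
\proof
Let $h_t=H(W_{t+1}\mid W_1,\ldots,W_t)$ and $D_t=\sum_{j=0}^{\ell-1}(h_t-h_{t+j})$. Since $0\le h_t\le 2mn$, telescoping gives
\[
\sum_{t=0}^{s-1}D_t=\sum_{j=0}^{\ell-1}\sum_{t=0}^{j-1}(h_t-h_{t+s})\le\ell^2mn.
\]
Fix $t<s$ with $D_t\le\ell^2mn/s$. The positions of $W_{t+1},\ldots,W_{t+\ell}$ are independent of $(X,P)$, so given $P=p$ these windows have the distribution $\one(X_p)$. In particular, each of them has entropy $h_t$ given $P$. By the chain rule,
\[
\sum_{j=1}^{\ell}H(W_{t+j}\mid P)-H(W_{t+1},\ldots,W_{t+\ell}\mid P)=\ell h_t-(h_t+\ldots+h_{t+\ell-1})=D_t.
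\]
Apply Pinsker's inequality for each $p$ and average. By the concavity of the square root, the average distance is at most $\sqrt{D_t/2}$.\qed

\section{The bitwise locally computable extractor}

Combining the two lemmas gives an explicit bound on the error of $E$.

\begin{lemma}
\label{l:error}
Let $\lambda\in(0,1)$, $n\ge16/\lambda$ and $m\le\lambda N/8$. Then $E$ is a strong $(\lambda\barN,\eta)$-extractor, where
\[
\eta=\frac m2\,e^{-\lambda\ell/4}+2\ell m\sqrt{\frac{n}{\lambda N}}+2^{-N}.
\]
\end{lemma}
\proof
Let $X$ have min-entropy at least $\lambda\barN$. Take $P$ from Lemma~\ref{l:pin} with $s=\lceil\lambda N/(8m)\rceil$. Since $t<\lambda N/(8m)$, the string $P$ has length at most $2tmn\le\lambda\barN/4$. Call $p$ \emph{rare} if $\prob(P=p)<2^{-\lambda\barN/4-N}$. The rare values have total probability at most $2^{-N}$. If $p$ is not rare, then $\prob(X_p=a)\le\prob(X=a)/\prob(P=p)$ shows that $X_p$ has min-entropy at least
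\[
\tfrac34\lambda\barN-N\ \ge\ \tfrac12\lambda\barN+N+mn,
\]
where we used $2N\le\lambda\barN/8$ and $mn\le\lambda\barN/8$. For these $p$, Lemma~\ref{l:ind} applies to $X_p$ with $\rho=\lambda/2$. Now $\one(X)$ is the average of the distributions $\one(X_p)$, and so
\begin{align*}
\dist(F(\one(X)),U)&\le\ex_p\,\dist(\one(X_p),\ind(X_p))+\ex_p\,\dist(F(\ind(X_p)),U)\\
&\le 2\ell m\sqrt{\frac{n}{\lambda N}}+\frac m2\Big(1-\frac\lambda2\Big)^{\ell/2}+2^{-N}\ \le\ \eta.
\end{align*}
This is the required bound.\qed

We now choose the parameters. Fix constants $\lambda\in(0,1)$ and $\alpha,\beta,c>0$, and assume that
\begin{equation}
\label{e:par}
\alpha+\beta<1/2,\qquad m\le N^\alpha,\qquad N^{-\beta}\le\epsilon\le1,\qquad \ell\le cn.
\end{equation}
The seed length is then $2\ell n=O(\log^2\barN)$. As in~\cite{zim}, the theorems are asymptotic: they hold for all $n$ that are large enough in terms of the constants.

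\begin{theorem}
\label{t:local}
Assume~(\ref{e:par}) and $\ell\ge(4/\lambda)\ln(m/\epsilon)$. Then $E$ is a strong $(\lambda\barN,\epsilon)$-extractor.
\end{theorem}
\proof
For large $n$, Lemma~\ref{l:error} applies. The first term of $\eta$ is at most $\epsilon/2$. The other two add up to $O(n^{3/2}N^{\alpha-1/2})=o(N^{-\beta})$, which is eventually at most $\epsilon/2$.\qed

Zimand's hypotheses, in both of his theorems, are
\[
\alpha<\lambda/3,\qquad\beta<(\lambda-3\alpha)/4,\qquad m\le N^\alpha,\qquad\epsilon\ge N^{-\beta},\qquad\ell=\lceil(3/\delta)\log(2m/\epsilon)\rceil,
\]
where $\delta=(\lambda-3\alpha-4\beta)/4$. His conclusion is a $(\lambda\barN,2\epsilon)$-extractor, so we may assume $\epsilon\le1$. These hypotheses give $\alpha+\beta<1/3$ and $\ell=O(n)$, so~(\ref{e:par}) holds. They also give $\delta<\lambda/4$, and hence
\begin{equation}
\label{e:ell}
\ell\ge(12/\lambda)\ln(m/\epsilon).
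\end{equation}
Thus Theorem~\ref{t:local} contains~\cite[Theorem 7.6]{zim}.

\section{The extractor from a crypto pseudo-random generator}

We recall the second construction. Identify $\zo^n$ with $[N]=\{1,\ldots,N\}$ and view $X$ as a function from $[N]$ to $[N]$.

\myrule

Input: $X\colon[N]\to[N]$ and the seed $(\barx,r)$, where $\barx=x_1\odot\ldots\odot x_\ell$.

Step 1. Start with the identity permutation $\pi$ of $[N-1]$. For $i=1,\ldots,N-1$, let $y_i=1+(X(i)\bmod i)$ and exchange $\pi(i)$ with $\pi(y_i)$.

Step 2. Let $R$ be the circular permutation of $[N]$ with $R^k(1)=1+\pi(k)$ for $1\le k<N$.

Step 3. For $0\le i<m$, let $b_i=r\cdot(R^i(x_1)\odot\ldots\odot R^i(x_\ell))$.

Output $G(X,(\barx,r))=b_0\odot\ldots\odot b_{m-1}$.

\myrule

If we list the elements of the cycle in order, then applying $R$ means moving one position forward in the list. This reduces $G$ to $E$.

\begin{theorem}
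\label{t:perm}
Assume~(\ref{e:par}) and $\ell\ge(8/\lambda)\ln(m/\epsilon)$. Then $G$ is a $(\lambda\barN,\epsilon)$-extractor.
\end{theorem}
\proof
Define the table $T_X$ by $T_X(k)=R^k(1)$ for $k\in\ZN$. It is a bijection from $\ZN$ to $\zo^n$, and $R^i(T_X(k))=T_X(k+i)$. Substituting $x_j=T_X(k_j)$, we get
\[
G(X,(\barx,r))=E(T_X,(k_1\odot\ldots\odot k_\ell,r)).
\]
For each fixed $X$ the substitution permutes the seeds. Hence, with a uniform seed, $G(X,\cdot)$ and $E(T_X,\cdot)$ have the same distribution.

It remains to bound the min-entropy of $T_X$, which we do by the same count as in~\cite{zim}. The table $T_X$ determines $\pi$, and $\pi$ determines all the $y_i$. Indeed, right after the $i$-th exchange the value $i$ is in position $y_i$, so the exchanges can be undone from last to first. Given $y_i$, there are at most $\lceil N/i\rceil\le(N+i)/i$ choices for $X(i)$, and there are $N$ choices for $X(N)$. So each table comes from at most $N\binom{2N-1}{N-1}\le2^{3N}$ strings $X$. Consequently, if $X$ has min-entropy at least $\lambda\barN$ and $n\ge6/\lambda$, then $T_X$ has min-entropy at least $\lambda\barN-3N\ge(\lambda/2)\barN$. Apply Theorem~\ref{t:local} with $\lambda/2$ in place of $\lambda$.\qed

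By~(\ref{e:ell}), Theorem~\ref{t:perm} contains~\cite[Theorem 6.2]{zim}. Unlike $E$, the extractor $G$ is not strong, because its first bit $r\cdot\barx$ depends only on the seed.

For constant $\lambda$ and $\epsilon$, we can use Lemma~\ref{l:error} directly, with $\ell=\lceil(8/\lambda)\ln(m/\epsilon)\rceil$ and $m$ a small constant times $\sqrt N/n^{3/2}$. This gives both extractors the output length $\Omega(\sqrt{\barN}/\log^2\barN)$ stated in the introduction. After his two theorems, Zimand also sketches a variant with logarithmic seed length, much shorter output, and another code in place of the inner product. That is a different construction, and we do not treat it here.

\end{document}
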